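\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{problem*}{Problem}

\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathbb R}

\title[Finsler surfaces with three projective vector fields]{A short proof of the classification of Finsler surfaces with three projective vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Lang's classification of Finsler surfaces with at least three independent projective vector fields, without classifying Lie algebras of vector fields in the plane. If the equation of the geodesics is not cubic in the velocity, it determines a Riemannian metric for which all projective vector fields are Killing. If it is cubic, Liouville's tensor reduces the problem to vector fields on a line.
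\end{abstract}

\maketitle

\section{Introduction}

A local diffeomorphism between Finsler surfaces is \textit{projective} if it sends geodesics to geodesics, regarded as oriented unparametrized curves. Two metrics on one surface are \textit{projectively equivalent} if the identity is projective, and a vector field is \textit{projective} if its local flow is. We write $\p(F)$ for the Lie algebra of projective vector fields of a metric $F$.

The following question goes back to Lie \cite{Lie82}.
\begin{problem*}
Which metrics on a surface have several independent projective vector fields?
\end{problem*}
For pseudo-Riemannian metrics it was answered by Bryant, Manno and Matveev \cite{BMM} near generic points, and by Manno, Matveev and Salis \cite{MMS} near the remaining ones. For Finsler metrics with three projective vector fields the answer is the following theorem of Lang \cite{Lang}, see also \cite{LangThesis}. Our purpose is to give a simpler proof of it.

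\begin{thm}[Lang]\label{main}
Let $F$ be a Finsler metric on a connected surface $M$ with $\dim\p(F)\geq3$, and let $\p(F)$ span the tangent plane at $o\in M$. In suitable coordinates centered at $o$, the metric $F$ is projectively equivalent near $o$ to the Euclidean metric or to one of
\begin{align*}
(a)\quad&\sqrt{dx^2+dy^2}+\tfrac12(y\,dx-x\,dy),\\
(b_k^\pm)\quad&\frac{\sqrt{dx^2+dy^2}-\tfrac k2(y\,dx-x\,dy)}{1\pm(x^2+y^2)},\qquad k>0,\\
(c^+)\quad&\sqrt{\frac{e^{3x}}{(2e^x-1)^2}\,dx^2+\frac{e^x}{2e^x-1}\,dy^2},\\
(c^-)\quad&\sqrt{e^{3x}dx^2+e^xdy^2}.
\end{align*}
In the cases $(a)$ and $(b_k^\pm)$ this is a Randers metric $\alpha+\beta$, where $\alpha$ has constant curvature and $\p(F)$ is the Killing algebra of $\alpha$. In the other cases it is Riemannian.

All these metrics are strictly convex near the origin, and there is no projective map between open pieces of two different ones. In particular, none of them is locally isometric to a metric projectively equivalent to another.
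\end{thm}

\textbf{Setup.} Everything is $C^\infty$. A Finsler metric is a positive, positively $1$-homogeneous function $F$ on the whole of $TM\setminus0$ that is strictly convex, in the sense that the fiber Hessian of $F^2$ is positive definite. It need not be reversible. In coordinates we write $p=(x,y)$ for points, $\xi=(u,v)$ for tangent vectors, and $\xi\wedge\eta$ for the determinant of two vectors. We denote by $\p$ the Lie algebra of germs at $o$ of projective vector fields. It contains $\p(F)$ by Lemma \ref{continuation} below. Thus we assume throughout that \textit{$\dim\p\geq3$ and $\p$ spans $T_oM$}.

\textbf{Structure of the proof.} In coordinates, the oriented geodesics are the regular curves satisfying a single equation
\begin{equation}\label{geod}
\dot c\wedge\ddot c=f(c,\dot c),
\end{equation}
where $f(p,\xi)$ is smooth for $\xi\neq0$ and positively $3$-homogeneous in $\xi$. We distinguish two cases, according to whether $f(o,\cdot)$ is a cubic form.

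\begin{lem}\label{noncubic}
If $f(o,\cdot)$ is not a cubic form, then near $o$ there is a Riemannian metric $g$ of constant curvature such that $\p$ is the Killing algebra of $g$, and the geodesics of $F$ are the curves of a fixed signed geodesic curvature $\kappa\neq0$ with respect to $g$.
\end{lem}

\begin{lem}\label{cubic}
If $f(o,\cdot)$ is a cubic form, then in suitable coordinates centered at $o$ we have $f=0$ or $f=\tfrac12u^2v\pm\tfrac12e^{-2x}v^3$.
\end{lem}

The main point is Lemma \ref{noncubic}. The fourth derivative of $f$ in $\xi$ singles out a bounded open set in each tangent plane, and $g$ is given by the second moments of this set. For Lemma \ref{cubic} we show that in the non-flat case $\p$ acts faithfully on the leaf space of an invariant foliation. Both lemmas are proved in Section \ref{sec:geodesics}. In Section \ref{sec:metrics} we match them with the metrics of Theorem \ref{main} and tell these metrics apart.

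\textbf{Earlier work.} The proof in \cite{Lang} sorts the transitive $3$-dimensional Lie algebras of vector fields in the plane into seven families, finds the invariant second order ODEs of each, and discards those that do not extend to all directions. For $\dim\p>3$ it quotes the theorem of Lie and Tresse that an ODE with more than three symmetries is flat. We need none of these steps.

Our ingredients have the following origins. The fourth derivative of $f$ is Tresse's relative invariant \cite{Tresse}, or equivalently the Douglas tensor \cite{Douglas} in dimension $2$. The second moment construction is the Binet--Legendre metric, which Matveev and Troyanov \cite{MT} apply to the unit ball of $F$ in order to reduce questions on isometries and conformal maps to Riemannian geometry. We apply it to a set that depends only on the geodesics. The conclusion of Lemma \ref{cubic} is classical, see \cite[\S2.3]{BMM}, where it is derived from Lie's list of the possible symmetry algebras. Our argument avoids that list, but shares with \cite{BMM} the device of evaluating Liouville's tensor on Lie's normal forms \cite{Lie91} for a pair of vector fields. The metrics $(c^\pm)$ occur in \cite{BMM} up to a change of coordinates, and the realization of curves of constant geodesic curvature by Randers metrics is the standard magnetic construction, also used in \cite{Lang}.

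\section{Normal forms for the geodesics}\label{sec:geodesics}

\subsection{The equation of the oriented geodesics}

In coordinates the geodesics of $F$ solve $\ddot c=-2G(c,\dot c)$, where $G(p,\xi)$ is smooth for $\xi\neq0$ and positively $2$-homogeneous in $\xi$. Put $f(p,\xi)=-2\,\xi\wedge G(p,\xi)$. Equation \eqref{geod} says that $\ddot c+2G(c,\dot c)$ is parallel to $\dot c$, that is, $c$ is an orientation preserving reparametrization of a geodesic. So two metrics are projectively equivalent if and only if they have the same $f$.

Let $\varphi$ be a change of coordinates, or more generally a projective map, and let $A=d\varphi_p$. By the chain rule the function $\tilde f$ on the target satisfies
\begin{equation}\label{transf}
\tilde f(\varphi(p),A\xi)=\det A\cdot f(p,\xi)+A\xi\wedge d^2\varphi_p(\xi,\xi).
\end{equation}
The last term is a cubic form in $\xi$. Hence the property that $f(p,\cdot)$ is a cubic form is invariant.

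Choose $Y_1,Y_2\in\p$ that are independent at $o$, and compose their flows to get projective maps $\psi_{s,t}=\Phi^s_{Y_1}\circ\Phi^t_{Y_2}$. Then
\begin{equation}\label{homog}
(s,t)\mapsto\psi_{s,t}(o)\quad\text{is a diffeomorphism near }(0,0).
\end{equation}
In particular $f(p,\cdot)$ is a cubic form either for all $p$ near $o$ or for none.

\begin{lem}\label{continuation}
A projective vector field $X$ on a connected surface that vanishes on a nonempty open set vanishes identically.
\end{lem}
\begin{proof}
Let $Z$ be the interior of the zero set of $X$, and let $p\in\overline Z$. The geodesics issuing from $p$ cover a neighborhood of $p$, so one of them, with initial vector $\xi_0$, meets $Z$. So does every geodesic with initial data $(q,\xi)$ close to $(p,\xi_0)$. The flow of $X$ fixes an arc of such a geodesic and therefore slides it along itself. Hence $X(q)$ is parallel to $\xi$. Varying $\xi$, we get $X(q)=0$ for all $q$ near $p$. Thus $Z$ is open and closed.
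\end{proof}

\subsection{An invariant Riemannian metric and proof of Lemma \ref{noncubic}}

\begin{lem}\label{metric}
At each point $p$ where $f(p,\cdot)$ is not a cubic form, the oriented geodesics determine a scalar product $g_p$ on $T_pM$. These scalar products are preserved by all projective maps.
\end{lem}
\begin{proof}
We suppress $p$. The third derivatives of $f$ in $\xi$ are $0$-homogeneous. By Euler's identity, the symmetric $4$-linear form $d^4f_\xi$ therefore vanishes when one of its arguments is $\xi$. As the dimension is $2$, this means that
$$d^4f_\xi(\eta,\eta,\eta,\eta)=I(\xi)\,(\xi\wedge\eta)^4$$
for a smooth function $I$ on $\R^2\setminus0$, positively homogeneous of degree $-5$. If $I$ vanished identically, $f$ would be a polynomial, and hence a cubic form. So the open set
$$B=\{\xi\neq0:\ |I(\xi)|>1\}$$
is nonempty, and it is bounded because $|I(\xi)|\leq\mathrm{const}\cdot|\xi|^{-5}$.

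Differentiating \eqref{transf} four times removes the last term and gives $\tilde I(A\xi)=(\det A)^{-3}I(\xi)$. With $\delta=|\det A|$, and with $|\cdot|$ denoting the coordinate area of a set, it follows that
$$\tilde B=\delta^{-3/5}A(B),\qquad|\tilde B|=\delta^{-1/5}|B|.$$
Hence the rescaled set $\Omega=|B|^{-3}B$ satisfies $\tilde\Omega=A(\Omega)$. In other words, $\Omega$ is a nonempty bounded open subset of $T_pM$ that does not depend on the coordinates and is preserved by projective maps. The same invariance then holds for the positive definite quadratic form
$$\theta\mapsto\frac1{|\Omega|}\int_\Omega\theta(\xi)^2\,du\,dv$$
on $T_p^*M$. We let $g_p$ be its dual.
\end{proof}

\begin{proof}[Proof of Lemma \ref{noncubic}]
Lemma \ref{metric} defines $g$ near $o$. Its value at $\psi_{s,t}(o)$ is the push-forward of $g_o$ by $\psi_{s,t}$, so $g$ is smooth by \eqref{homog}. The maps $\psi_{s,t}$ are isometries, so $g$ has constant curvature near $o$. Its Killing algebra is therefore $3$-dimensional. It contains $\p$, and so equals $\p$.

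Orient a small disk around $o$. For a $g$-unit vector $\xi$, let $\kappa(\xi)$ be the signed geodesic curvature with respect to $g$, at the initial point, of the $F$-geodesic issuing in the direction $\xi$. The flows of $\p$ preserve $\kappa$. The Killing algebra of a metric of constant curvature acts locally transitively on the unit circle bundle, so $\kappa$ is constant. If $\kappa=0$, then $F$ is projectively equivalent to $g$. This is impossible, because for a Riemannian metric $G$ is quadratic and $f$ is cubic in $\xi$.
\end{proof}

\subsection{Cubic equations and proof of Lemma \ref{cubic}}

Now $f=K^0u^3+K^1u^2v+K^2uv^2+K^3v^3$ near $o$, with smooth functions $K^i(x,y)$. For graphs $y(x)$, equation \eqref{geod} reads
\begin{equation}\label{ode}
y''=K^0+K^1y'+K^2(y')^2+K^3(y')^3.
\end{equation}
We use three classical facts. For the first two see \cite[\S2.2]{BMM}, and for the third see \cite[Chapter 2]{Olver}.

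\begin{enumerate}
\item[(i)] (Liouville \cite{Liouville}) The tensor $L=(L_1dx+L_2dy)\otimes(dx\wedge dy)$, where
\begin{align*}
L_1={}&2K^1_{xy}-K^2_{xx}-3K^0_{yy}-6K^0K^3_x-3K^3K^0_x\\
&+3K^0K^2_y+3K^2K^0_y+K^1K^2_x-2K^1K^1_y,\\
L_2={}&2K^2_{xy}-K^1_{yy}-3K^3_{xx}+6K^3K^0_y+3K^0K^3_y\\
&-3K^3K^1_x-3K^1K^3_x-K^2K^1_y+2K^2K^2_x,
\end{align*}
does not depend on the coordinates. It vanishes near a point if and only if \eqref{ode} becomes $y''=0$ in some coordinates around that point.
\item[(ii)] (Lie) The germs at a point of the vector fields preserving \eqref{ode} form a finite-dimensional Lie algebra.
\item[(iii)] (Lie) Let a Lie algebra of germs of vector fields at a point of a line have finite dimension at least $3$, and let one of its elements be nonzero at the point. Then it is spanned by $\partial_y$, $y\partial_y$, $y^2\partial_y$ for some coordinate $y$ centered at the point.\footnote{It does not matter whether the fields are smooth or analytic. If the nonvanishing element is written as $\partial_y$, the coefficients of the fields form a finite-dimensional space closed under differentiation, so they are analytic.}
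\end{enumerate}

\begin{lem}\label{commute}
If $L(o)\neq0$, then no two linearly independent elements of $\p$ commute.
\end{lem}
\begin{proof}
Suppose that $X,Y$ are such elements, and work on a connected neighborhood of $o$ on which $L\neq0$. If $X,Y$ are independent at some point, choose coordinates there with $X=\partial_x$, $Y=\partial_y$. Then the $K^i$ are constant, so $L=0$, a contradiction.

Otherwise $Y=hX$ on a connected open set where $X\neq0$. Here $Xh=0$, and $h$ is not constant by Lemma \ref{continuation}. Near a point with $dh\neq0$ choose coordinates with $x=h$ and $X=\partial_y$, so that $Y=x\partial_y$. Then \eqref{ode} is unchanged when an affine function of $x$ is added to $y$. Hence it reads $y''=K^0(x)$, and again $L=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cubic}]
If $L(o)=0$, then $L$ vanishes near $o$ by \eqref{homog}, and (i) gives coordinates with $f=0$. So let $L(o)\neq0$.

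\textit{Reduction to a line.} Let $y$ be any first integral, with $dy\neq0$, of the line field $\ker(L_1dx+L_2dy)$. Completing $y$ to a coordinate system, we have $L=m\,dy\otimes(dx\wedge dy)$ with $m\neq0$. With $w=\int m\,dx$ this becomes
$$L=dy\otimes(dw\wedge dy),$$
and we are still free to add a function of $y$ to $w$. For $X\in\p$ we have $0=\mathcal L_XL=\big(d(Xy)+(\operatorname{div}X)\,dy\big)\otimes(dw\wedge dy)$, with the divergence taken in the coordinates $(w,y)$. Therefore
$$X=b(y)\,\partial_y+\big(a(y)-2b'(y)\,w\big)\,\partial_w$$
for some functions $a$ and $b$.

The homomorphism $X\mapsto b\,\partial_y$ is injective. Indeed, its kernel consists of fields $a(y)\partial_w$, so it is an abelian ideal, of dimension at most $1$ by Lemma \ref{commute}. If it were spanned by $Y\neq0$, the linear map $\p\to\R Y$, $X\mapsto[X,Y]$, would have a kernel of dimension at least $2$, again contradicting Lemma \ref{commute}.

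\textit{The vector fields.} Since $\p$ spans $T_oM$, some $b$ is nonzero at $o$. By (ii) and (iii) we may choose $y$, with $y(o)=0$, so that $\p$ has a basis $X_0,X_1,X_2$ with $b=1,y,y^2$. By injectivity,
$$[X_0,X_1]=X_0,\qquad[X_0,X_2]=2X_1,\qquad[X_1,X_2]=X_2.$$
Let $a_0,a_1,a_2$ be the corresponding functions $a$. Adding a function of $y$ to $w$, we achieve $a_0=0$. The first relation then says that $a_1$ is constant, and adding a constant to $w$ we achieve $a_1=0$. The second relation says that $a_2$ is constant, and the third that $2a_2=a_2$. So all $a_i$ vanish. As $\p$ spans $T_oM$, we have $w(o)\neq0$, and we can define a new coordinate $x$ by $w=w(o)e^{-2x}$. Then
$$\p=\{\,b(y)\,\partial_y+b'(y)\,\partial_x:\ b\text{ a polynomial of degree at most }2\,\}.$$

\textit{The equation.} For graphs $x(y)$, equation \eqref{geod} reads $x''=h(x,y,z)$, where $z=x'$ and $h=-f(x,y,z,1)$. The field $b\partial_y+b'\partial_x$ changes $z$ at the rate $b''-b'z$ and $x''$ at the rate $-b''z-2b'x''$. Invariance of the equation thus means
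$$b\,h_y+b'h_x+(b''-b'z)\,h_z=-b''z-2b'h.$$
At any given point the values of $b,b',b''$ are arbitrary. Hence $h_y=0$, $h_z=-z$ and $h_x+z^2=-2h$. This gives, for a constant $C$,
\begin{equation}\label{normal}
x''=-\tfrac12(x')^2-Ce^{-2x},\qquad\text{that is,}\qquad f=\tfrac12u^2v+Ce^{-2x}v^3.
\end{equation}
For this equation (i) yields
\begin{equation}\label{Lnormal}
L=-9Ce^{-2x}\,dy\otimes(dx\wedge dy).
\end{equation}
So $C\neq0$, and rescaling $y$ makes $C=\pm\frac12$.
\end{proof}

\section{The Finsler metrics and proof of Theorem \ref{main}}\label{sec:metrics}

\subsection{Riemannian metrics}

The geodesics of a metric $P(x)dx^2+Q(x)dy^2$ satisfy $\ddot x=-\frac{P'}{2P}\dot x^2+\frac{Q'}{2P}\dot y^2$ and $\ddot y=-\frac{Q'}{Q}\dot x\dot y$, so that
$$f=\Big(\frac{P'}{2P}-\frac{Q'}{Q}\Big)u^2v-\frac{Q'}{2P}\,v^3.$$
Both metrics $(c^\pm)$ are positive definite near the origin and satisfy $P=e^xQ^2$ and $(1/Q)'=\pm e^{-x}$. Hence they have $f=\frac12u^2v\pm\frac12e^{-2x}v^3$. The Euclidean metric has $f=0$. This covers all cases of Lemma \ref{cubic}.

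\subsection{Randers metrics}

Let $\alpha$ be a Riemannian norm on an oriented disk, with area form $\omega$, and let $\beta$ be a $1$-form with $d\beta=-\kappa\omega$ for a constant $\kappa$. Consider an $\alpha$-unit speed curve $c$ with positive unit normal $n$ and signed geodesic curvature $\kappa_c$. The first variation of $\int_c(\alpha+\beta)$ along a compactly supported field $V$ is
$$\int\big(-\kappa_c\langle V,n\rangle+d\beta(V,\dot c)\big)\,ds=\int(\kappa-\kappa_c)\langle V,n\rangle\,ds.$$
So the geodesics of $\alpha+\beta$ are the curves with $\kappa_c=\kappa$.

The metrics $(a)$ and $(b_k^\pm)$ are of this form, with $\alpha$ of constant Gauss curvature $K_\alpha$. In the standard orientation:
$$
\begin{array}{c|c|c|c|c}
&\alpha&d\beta&K_\alpha&\kappa\\ \hline
(a)&\sqrt{dx^2+dy^2}&-\omega&0&1\\
(b_k^\pm)&\sqrt{dx^2+dy^2}\big/\big(1\pm(x^2+y^2)\big)&k\omega&\pm4&-k
\end{array}
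$$
A Randers metric is strictly convex where $\|\beta\|_\alpha<1$. This holds near the origin, where $\beta$ vanishes.

In the situation of Lemma \ref{noncubic}, multiply $g$ by a positive constant so that either $g$ is flat and $|\kappa|=1$, or $g$ has curvature $\pm4$; in the second case put $k=|\kappa|$. Choose coordinates centered at $o$ in which $\sqrt g$ is the corresponding $\alpha$ of the table. Replacing $y$ by $-y$ if necessary, we give $\kappa$ the sign in the table. Then $F$ has the same oriented geodesics as $(a)$ or $(b_k^\pm)$. The Killing algebra of $\alpha$ is $\p$, and this equals $\p(F)$ since $\p(F)\subseteq\p$ and $\dim\p(F)\geq3$.

\subsection{Inequivalence of the normal forms}

For $(a)$ and $(b_k^\pm)$, the function $f(p,\cdot)$ is not a cubic form at any point. Indeed, if it were odd in $\xi$, a reversed geodesic through $p$ would osculate a geodesic at $p$, although their geodesic curvatures are $-\kappa$ and $\kappa$. This separates these metrics from the Riemannian ones.

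It also shows that Lemma \ref{metric} applies to them. The resulting metric $g$ is preserved by all orientation preserving local isometries of $\alpha$, since these are projective. So $g$ is a constant multiple of $\alpha^2$. A projective map between two of the Randers metrics is therefore a homothety between their Riemannian parts, and it preserves the number $K_\alpha/\kappa^2$. This number is $0$ for $(a)$ and $\pm4/k^2$ for $(b_k^\pm)$, so it determines the metric.

The Euclidean metric has $L=0$, while $(c^\pm)$ have $L\neq0$ everywhere by \eqref{Lnormal}. Finally, suppose that $(x,y)\mapsto(\tilde x,\tilde y)$ takes equation \eqref{normal} with a constant $C\neq0$ to the same equation with a constant $\tilde C$. The map preserves $L$, so $\tilde y$ depends on $y$ alone and
\begin{equation}\label{sign}
\tilde Ce^{-2\tilde x}\,\tilde x_x\,\tilde y_y^2=Ce^{-2x}.
\end{equation}
The logarithmic derivative of \eqref{sign} in $x$ gives $\tilde x_{xx}=2\tilde x_x(\tilde x_x-1)$. On the other hand, substituting the map into \eqref{normal} and comparing the coefficients of $(x')^2$ gives $\tilde x_{xx}-\frac12\tilde x_x=-\frac12\tilde x_x^2$. Since $\tilde x_x\neq0$, these two equations force $\tilde x_x=1$. By \eqref{sign}, $C$ and $\tilde C$ have the same sign. Thus there is no projective map between $(c^+)$ and $(c^-)$, and Theorem \ref{main} is proved. \qed

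\end{document}
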